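\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A direct proof that Lipschitz shadowing implies structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pilyugin and Tikhomirov that a $C^1$ diffeomorphism of a closed manifold has the Lipschitz shadowing property if and only if it is structurally stable. The conjugacy is constructed directly from shadowing, with no use of hyperbolicity or of the theorems of Pliss, Ma\~n\'e, Robbin, and Robinson.
\end{abstract}

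\section{Introduction}

Shadowing theory asks when an approximate trajectory of a dynamical system stays close to a true one; systematic accounts are given in \cite{PilBook,PilSak}.

The question has long been tied to structural stability. A structurally stable diffeomorphism shadows its pseudotrajectories with an error that is linear in the size of the jumps \cite{PilBook}. Shadowing without a rate does not force structural stability (an example is given in \cite{TikhHol}). Pilyugin and Tikhomirov \cite{PT} proved that shadowing with a linear rate does.

Their proof has three stages. Shadowing gives bounded solutions of the inhomogeneous variational equation along every trajectory. A theorem of Pliss \cite{Pli} then gives exponential dichotomies on both rays and a transversality condition. Finally, a criterion of Ma\~n\'e \cite{ManeAS} gives structural stability. This criterion passes through Axiom~A and strong transversality and rests on the stability theorem of Robbin \cite{Robbin} and Robinson \cite{Robinson}. The later treatments \cite{PilSak,Tod,TikhHol} rework or generalize the linear part, but keep both the dichotomies and the criterion.

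In this note, the last two stages and the theory behind them are replaced by elementary arguments. Cutting off the bounded solutions gives an approximate Green function with finite support. It is characterized by finitely many strict convex inequalities, so it can be chosen to depend smoothly on the point, even though the derivative of the diffeomorphism is only continuous. One contraction then produces the conjugacy, and the smooth dependence shows that it is injective. Apart from calculus on manifolds, we need only the contraction principle and invariance of domain.

The same contraction proves the classical converse implication. There, as in the known proofs, we rely on Ma\~n\'e's solution of the $C^1$ stability conjecture \cite{ManeC1}, which we do not simplify.

Several ideas come from earlier work. Step~1 in the proof of Lemma~\ref{lemA} is a condensed form of the linearization in \cite{PT}. Solving the conjugacy equation with a right inverse, and proving injectivity by means of the uniform distance between trajectories, is Robbin's method \cite{Robbin}; Robinson \cite{Robinson} adapted it to the $C^1$ case by smoothing, and Berger and Kocsard \cite{BK} apply it in an ambient trivial bundle. For sequences of linear operators, Dragi\v{c}evi\'c and Pituk \cite{DP} derive decaying Green functions from shadowing.

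The closest constructions are in two recent preprints. Tikhomirov \cite{TikhGH} combines partitions of unity, averaging, and successive corrections to obtain semiconjugacies in Banach spaces. The preprint \cite{Endo}, which we know only in outline, proves structural stability of nonsingular maps by means of approximate right inverses with Lipschitz dependence. Both constructions start from a generalized hyperbolicity assumption, whereas ours starts from shadowing.

\section{Main result}

Let $M$ be a closed smooth Riemannian manifold and $f:M\to M$ a $C^1$ diffeomorphism. For $p\in M$, we write $p_k=f^k(p)$ and $\bar p=\{p_k\}_{k\in\Z}$.

A sequence $X=\{x_k\}_{k\in\Z}$ in $M$ is a {\em $d$-pseudotrajectory} if $\mathrm{dist}(x_k,f(x_{k-1}))<d$ for all $k$. The {\em Lipschitz shadowing property} means that there are $\LL,d_0>0$ such that every $d$-pseudotrajectory with $d\le d_0$ satisfies $\mathrm{dist}(x_k,p_k)\le\LL d$ for some $p\in M$ and all $k$. The diffeomorphism $f$ is {\em structurally stable} if for every diffeomorphism $g$ in some $C^1$-neighborhood of $f$ there is a homeomorphism $h$ of $M$ with $h\circ f=g\circ h$.

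\begin{theorem}[Pilyugin and Tikhomirov \cite{PT}]\label{thm}
For a $C^1$ diffeomorphism $f$ of $M$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $f$ has the Lipschitz shadowing property;
\item[(2)] $f$ is structurally stable.
\end{itemize}
\end{theorem}

We quote one result from dynamics, and use it only for the implication $(2)\Rightarrow(1)$. Put
$$
B^\pm(p)=\{v\in T_pM:\ |Df^k(p)v|\to0\ \mbox{ as }k\to\pm\infty\}.
$$

\begin{proposition}[Ma\~n\'e \cite{ManeC1,ManeAS}]\label{mane}
If $f$ is structurally stable, then $B^+(p)+B^-(p)=T_pM$ for every $p\in M$.
\end{proposition}

To set up notation, embed $M$ smoothly in some $\R^m$. The Riemannian and Euclidean distances on $M$ are Lipschitz equivalent, so we work with the Euclidean one. Let $U$ be a closed tubular neighborhood of $M$, so small that the nearest point projection $\pi$ onto $M$ is smooth near $U$. We extend every $C^1$ map $g:M\to M$ to $U$ as $g\circ\pi$ and keep the same letter. Thus, for $x\in M$, $Df(x)$ is an $m\times m$ matrix that takes values in $T_{f(x)}M$ and vanishes on the normal space at $x$. Let $N=\max_M\|Df\|$.

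Let $\ell^\infty$ be the space of bounded sequences $\{v_k\in\R^m\}_{k\in\Z}$ with the supremum norm $\|\cdot\|$. For $e\in\R^m$, let $\hat e$ be the sequence with $\hat e_0=e$ and all other terms zero. A sequence $X=\{x_k\}$ in $M$ defines an operator on $\ell^\infty$,
$$
(S_Xv)_k=v_k-Df(x_{k-1})v_{k-1},\qquad \|S_X\|\le N+1 .
$$
The following condition says that $S_{\bar p}$ has approximate Green functions.

\begin{itemize}
\item[(G)] There is a natural number $n$ such that, for every $p\in M$, every unit vector $e\in\R^m$, and every $j\ge1$, some sequence $v$ satisfies
$$
v_k=0\ \mbox{ for }|k|\ge jn,\qquad \|\hat e-S_{\bar p}v\|\le2^{-j}.
$$
\end{itemize}

Theorem~\ref{thm} follows from the next three lemmas; the first two give the implication $(1)\Rightarrow(2)$.

\begin{lemma}\label{lemA}
The Lipschitz shadowing property implies {\rm(G)}.
\end{lemma}

\begin{lemma}\label{lemB}
Condition {\rm(G)} implies both structural stability and the Lipschitz shadowing property.
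\end{lemma}

\begin{lemma}\label{lemC}
Structural stability implies {\rm(G)}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemA}]
Put $K=4\LL+2$ and fix an integer $n\ge2NK$. Given $p\in M$, write $A_k=Df(p_k)$ and $S=S_{\bar p}$.

{\em Step 1. For any $w\in\ell^\infty$ and $l\ge0$ there is $u$ with $\|u\|\le K\|w\|$ and $(Su)_k=w_k$ for $|k|\le l$.}

We may assume that $\|w\|=1$. Let $a_{-l-1}=0$ and $a_k=A_{k-1}a_{k-1}+w_k$ for $|k|\le l$. The points $\xi_k=p_k+ta_k$ satisfy
\begin{equation}\label{test}
\xi_k-f(\xi_{k-1})=tw_k+o(t)\quad\mbox{as }t\to0+,\qquad |k|\le l .
\end{equation}
Since $f$ takes values in $M$, we have $|\xi_k-\pi(\xi_k)|<2t$ for small $t$. Hence the points $\pi(\xi_k)$, continued in both directions by exact semitrajectories, form a $4t$-pseudotrajectory. Shadowing gives a trajectory $\{y_k\}$ for which the vectors $u_k(t)=(\xi_k-y_k)/t$, $-l-1\le k\le l$, have length at most $K$. Both $\xi_k$ and $y_k$ equal $p_k+O(t)$, so subtracting $y_k-f(y_{k-1})=0$ from (\ref{test}) and dividing by $t$, we get
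$$
u_k(t)-A_{k-1}u_{k-1}(t)=w_k+o(1),\qquad |k|\le l .
$$
Take for $u$ a limit point of $u(t)$ as $t\to0$, extended by zero.

{\em Step 2. If $w_k=0$ for $|k|>l$, then there is $v$ such that}
\begin{equation}\label{half}
v_k=0\ \mbox{ for }|k|\ge l+n,\qquad \|w-Sv\|\le\|w\|/2 .
\end{equation}

Take $u$ from Step~1 with $l+n$ in place of $l$. Let $\chi_k$ equal $1$ for $|k|\le l$, vanish for $|k|\ge l+n$, and be linear in between. For $v_k=\chi_ku_k$, we have
$$
(Sv)_k=\chi_k(Su)_k+(\chi_k-\chi_{k-1})A_{k-1}u_{k-1}.
$$
The first term equals $w_k$ for every $k$, and the second has length at most $NK\|w\|/n\le\|w\|/2$. This proves (\ref{half}).

The residual $w-Sv$ vanishes for $|k|>l+n$. Apply Step~2 to $\hat e$ with $l=0$, then to the residual, and so on, $j$ times in all. The sum of the $j$ sequences $v$ so obtained is the one required in (G).
\end{proof}

\begin{remark}
A reader who grants Ma\~n\'e's criterion (the converse of Proposition~\ref{mane}), as is done in \cite{PT}, already has a proof of $(1)\Rightarrow(2)$. For $e\in T_pM$, repeat Step~2 indefinitely. The corrections have finite supports and norms at most $K|e|,K|e|/2,\dots$, so their sum $v$ satisfies $Sv=\hat e$ and $v_k\to0$ as $|k|\to\infty$. The equation forces $v_k\in T_{p_k}M$, whence $v_0\in B^+(p)$ and $e-v_0\in B^-(p)$. We do not use this shortcut.
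\end{remark}

For the proof of Lemma~\ref{lemB}, we turn (G) into an approximate right inverse of $S_X$.

\begin{lemma}\label{lemR}
Under condition {\rm(G)}, there are $d_1>0$ and smooth $m\times m$ matrix functions $\Gamma_i$ on $M$, $i\in\Z$, all but finitely many of them zero, such that the operator
$$
(R_Xw)_k=\sum_i\Gamma_i(x_{k-i})\,w_{k-i}
$$
satisfies, for every $d_1$-pseudotrajectory $X$,
\begin{equation}\label{inv}
\|\Id-S_XR_X\|\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $j$ so large that $\sqrt m\,2^{-j}<1/(4s+2)$, where $s=jn$. Fix $p$, apply (G) to the $m$ coordinate vectors, and use the resulting sequences as columns. We get matrices $\Gamma_i$, equal to zero for $|i|\ge s$, such that
\begin{equation}\label{green}
\|\delta_{i0}\,\Id-\Gamma_i+Df(p_{i-1})\Gamma_{i-1}\|<\frac1{4s+2},\qquad |i|\le s,
\end{equation}
where $\delta_{i0}$ is the Kronecker symbol. The same matrices satisfy (\ref{green}) at all points near $p$. For each point, the families $\{\Gamma_i\}$ satisfying (\ref{green}) form a convex set. Therefore a smooth partition of unity gives smooth functions $\Gamma_i(p)$, equal to zero for $|i|\ge s$, that satisfy (\ref{green}) at every $p\in M$.

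By compactness and uniform continuity, there is $d_1>0$ such that (\ref{green}) stays true when $p_{i-1}$ is replaced by $x_{i-1}$, for any $d_1$-pseudotrajectory $X$ with $x_0=p$. Now
$$
(w-S_XR_Xw)_k=\sum_{|i|\le s}\bigl[\delta_{i0}\,\Id-\Gamma_i(x_{k-i})+Df(x_{k-1})\Gamma_{i-1}(x_{k-i})\bigr]w_{k-i}.
$$
Each of the $2s+1$ brackets is estimated by (\ref{green}), applied to the shift of $X$ whose zeroth term is $x_{k-i}$. This gives (\ref{inv}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
The finitely many nonzero functions $\Gamma_i$ are bounded and Lipschitz. Hence there is $C\ge1$ such that, for all sequences $X,Y$ in $M$,
\begin{equation}\label{lip}
\|R_X\|\le C,\qquad \|R_X-R_Y\|\le C\|X-Y\| .
\end{equation}
Choose $r>0$ so small that $(2N+3)C^2r\le1/4$ and
\begin{equation}\label{small}
x+u\in U,\quad \|Df(x+u)-Df(x)\|\le\frac1{8C}\qquad\mbox{for }x\in M,\ |u|\le2Cr .
\end{equation}
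Let $g$ be any diffeomorphism so $C^1$-close to $f$ that $|g-f|\le r/4$ and $\|Dg-Df\|\le1/(8C)$ on $U$.

{\em Step 1: the contraction.} Let $X$ be a $d_1$-pseudotrajectory of $f$ with
$$
\sigma:=\sup_k|g(x_{k-1})-x_k|\le r/4 .
$$
For $\|w\|\le r$, put $v=R_Xw$ and $Z=\{z_k\}=X+v$, and define
\begin{align*}
\Phi_X(w)_k&=w_k-z_k+g(z_{k-1})\\
&=(w-S_XR_Xw)_k+\bigl[g(x_{k-1}+v_{k-1})-Df(x_{k-1})v_{k-1}-x_k\bigr].
\end{align*}
By (\ref{small}) and the choice of $g$, the bracket is a $1/(4C)$-Lipschitz function of $v_{k-1}$ in the ball of radius $Cr$. By (\ref{inv}) and (\ref{lip}), $\Phi_X$ is therefore $3/4$-Lipschitz. Since $\|\Phi_X(0)\|=\sigma\le r/4$, it maps the ball $\|w\|\le r$ into itself. Its unique fixed point $w$ in this ball satisfies $\|w\|\le4\sigma$ and $z_k=g(z_{k-1})\in M$ for all $k$. So $Z=X+R_Xw$ is a trajectory of $g$, and $\|Z-X\|\le4C\sigma$.

For $g=f$, this is the Lipschitz shadowing property with $\LL=4C$ and $d_0=\min(d_1,r/4)$.

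{\em Step 2: the map $h$.} Apply Step~1 to $X=\bar p$ and put $h(p)=z_0$. The construction commutes with the shift of indices and the fixed point is unique, so $z_k=h(p_k)$. Thus $h\circ f=g\circ h$. Each term of the iterate $\Phi_{\bar p}^\nu(0)$ is continuous in $p$, and the iterates converge to $w$ uniformly in $p$ as $\nu\to\infty$. Hence $h$ is continuous.

{\em Step 3: $h$ is a homeomorphism.} Suppose that $h(p)=h(q)$, and let $X=\bar p$ and $Y=\bar q$. The two corresponding trajectories of $g$ coincide, that is, $X+R_Xw=Y+R_Yw'$ with $\|w\|,\|w'\|\le r$. Then $\Delta=Y-X$ satisfies $\|\Delta\|\le2Cr$ and
$$
\Delta=R_X(w-w')+b,\qquad b=(R_X-R_Y)w',\qquad \|b\|\le Cr\|\Delta\| .
$$
Since $X$ and $Y$ are trajectories of $f$,
$$
(S_X\Delta)_k=f(q_{k-1})-f(p_{k-1})-Df(p_{k-1})(q_{k-1}-p_{k-1}),
$$
and (\ref{small}) gives $\|S_X\Delta\|\le\|\Delta\|/(8C)$. By (\ref{inv}),
$$
\|w-w'\|\le2\|S_XR_X(w-w')\|\le2\|S_X\Delta\|+2(N+1)\|b\| .
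$$
Consequently,
$$
\|\Delta\|\le C\|w-w'\|+\|b\|\le\Bigl(\frac14+(2N+3)C^2r\Bigr)\|\Delta\|\le\frac12\|\Delta\| .
$$
So $\Delta=0$ and $p=q$.

By invariance of domain and compactness, the continuous injection $h$ maps each component of $M$ onto a component. As there are finitely many components, $h$ is onto. Hence $h$ is a homeomorphism, and $f$ is structurally stable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Write $\|w\|_1=\sum_k|w_k|$. Given $p\in M$ and a unit vector $e\in\R^m$, Proposition~\ref{mane} gives $e=e^++e^-+e^\perp$ with $e^\pm\in B^\pm(p)$ and $e^\perp\perp T_pM$. The sequence
$$
v_0=e^++e^\perp,\qquad v_k=Df^k(p)e^+\ \ (k>0),\qquad v_k=-Df^k(p)e^-\ \ (k<0)
$$
solves $S_{\bar p}v=\hat e$ and tends to zero in both directions. Replacing $v_k$ by zero for $|k|\ge n$, with $n$ large, creates only two small errors, so that $\|\hat e-S_{\bar p}v\|_1<1/2$. This inequality persists, with the same $v$, for pairs near $(p,e)$. By compactness, one $n$ serves for all pairs.

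Now let $w_k=0$ for $|k|>l$. For each nonzero $w_k$, take the sequence just found for the pair $(p_k,w_k/|w_k|)$, multiply it by $|w_k|$, and shift it by $k$. The sum of these sequences satisfies (\ref{half}) with $\|\cdot\|_1$ in place of $\|\cdot\|$. Since $\|\cdot\|\le\|\cdot\|_1$, the iteration that ends the proof of Lemma~\ref{lemA} gives (G). This completes the proof of Lemma~\ref{lemC} and of Theorem~\ref{thm}.
\end{proof}

\end{document}
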